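\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{booktabs}
\usepackage[round,semicolon]{natbib}

\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Exact Identification in the Luce Alignment Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Luce Alignment Model, an AI agent's choices mix two Luce rules, and the mixture is known to be generically identified from those choices alone. I show that genericity is unnecessary. With four or more alternatives, any violation of IIA determines both utilities and the mixing weight in closed form, up to a label swap. This proves a conjecture of Tang (2020). With three alternatives, identification fails on an open set. For mixtures of $k$ Luce rules, enough alternatives guarantee identification if and only if $k\leq 5$. If rankings are observed, identification holds for every $k$ exactly when there are at least $2k$ alternatives, as conjectured by Zhao, Piech, and Xia (2016).
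\end{abstract}

\section{Introduction}

An analyst who audits an AI agent often sees nothing but the choices it makes for its user. Can these choices reveal whether the agent has objectives of its own? \citet{suleymanov} formalizes this question with the \emph{Luce Alignment Model (LAM)}, in which the AI picks $x$ from a menu $S$ with probability
\begin{equation}\label{eq:LAM}
\rho^{AI}(x,S)=\alpha\,\frac{u(x)}{\sum_{y\in S}u(y)}+(1-\alpha)\,\frac{v(x)}{\sum_{y\in S}v(y)}.
\end{equation}
The utility $u$ belongs to the human principal, $v$ belongs to the AI, and $\alpha$ measures compliance. The main result of that paper for the \emph{field setting}, where only $\rho^{AI}$ is observed, assumes at least four alternatives. It identifies $(u,v,\alpha)$ up to scale and a label swap, for all parameters outside a set of measure zero.

A set of measure zero can contain the cases of most concern. An AI that agrees with its principal about everything except one sponsored product is non-generic, and so is an AI that complies exactly half of the time. Moreover, an AI may answer to a developer or an advertiser as well as to a user, in which case its choices mix more than two utilities, or \emph{types}. This paper asks when identification holds for \emph{all} parameter values, with two types and with more.

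There are three main results. Theorem~\ref{thm:two} removes genericity from the field identification theorem. With at least four alternatives, every $\rho^{AI}$ of the form \eqref{eq:LAM} that violates Independence of Irrelevant Alternatives (IIA) has a unique representation up to scale and a label swap. The parameters are recovered by linear algebra and one quadratic equation, and menus of at most four alternatives suffice. The number four is optimal in both roles. With three alternatives, even generic identification fails.

This result suggests that $2k$ alternatives should identify $k$ types. Theorem~\ref{thm:many} shows that this is false in general and finds the exact number of types at which identification breaks down. For $k\leq5$, mixtures of $k$ types are identified once there are more than $k(2k-1)$ alternatives. For $k\geq6$, no number of alternatives is enough. The proof rests on a characterization of all observationally equivalent pairs of mixtures on large sets of alternatives. For $k=3,4,5$, I do not determine the least number of alternatives needed, which lies between $2k$ and $k(2k-1)+1$.

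Theorem~\ref{thm:rank} shows that the breakdown is specific to choice data. When the AI reports a ranking, $k$ types are identified if and only if there are at least $2k$ alternatives.

LAM is a mixed multinomial logit model \citep{mcfadden} with two support points. \citet{fox} identify mixed logit models from variation in product characteristics, whereas here only the menu varies. For menu variation, \citet{ckt} prove exact identification with three alternatives when the weights are known to be equal, and show that this can fail for unequal weights. \citet{tang} obtains generic identification for an arbitrary known weight and conjectures that four alternatives suffice for all parameters. Unknown weights and mixtures of more than two rules are listed there as open problems. \citet{zhang} prove generic identification with an unknown weight, and \citet{suleymanov} gives a constructive argument. Theorem~\ref{thm:two} proves Tang's conjecture without assuming that the weight is known.

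For ranking data, \citet{zhao} prove that $k$ types are not identified with fewer than $2k$ alternatives and that four alternatives identify two types. They conjecture that $2k$ alternatives suffice for every $k$, which is Theorem~\ref{thm:rank}. Their lower bound has recently been used to guide the collection of preference data for language models \citep{li}. Finally, the obstructions in Theorem~\ref{thm:many} are variants of the switching components of discrete tomography \citep{hajdu,alpers}, and I borrow from that literature the use of generating functions to construct and study them.

Section~\ref{sec:model} sets up the model. Sections~\ref{sec:two} and~\ref{sec:many} study field data with two types and with many types. Section~\ref{sec:rank} turns to rankings, and Section~\ref{sec:conclusion} concludes.

\section{The Model}\label{sec:model}

The set of alternatives $X$ is finite, with $|X|=N\geq3$, and a \emph{menu} is a non-empty subset of $X$. For a function $w$ on $X$, write $w(S)=\sum_{x\in S}w(x)$. A \emph{type} is a utility function $w:X\to\mathbb R_{++}$, where proportional functions count as the same type. Type $w$ follows the rule of \citet{luce}, choosing $x\in S$ with probability $w(x)/w(S)$. A strictly positive stochastic choice function is a Luce rule if and only if it satisfies \emph{IIA}, meaning that $\rho(x,S)/\rho(y,S)$ is the same for all menus $S$ containing $x$ and $y$.

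\begin{definition}[$k$-Type Model]
A \textbf{type distribution} $\pi$ is a finitely supported probability distribution over types. It generates the choice probabilities
\[
\rho^\pi(x,S)=\sum_w\pi(w)\,\frac{w(x)}{w(S)},\qquad x\in S\subseteq X.
\]
The \textbf{$k$-type model} consists of all type distributions with at most $k$ support points. It is \textbf{identified} if distinct members generate distinct choice probabilities.
\end{definition}

LAM is the two-type model. A representation $(u,v,\alpha)$ with $\alpha\in[0,1]$ corresponds to the distribution with weight $\alpha$ on $u$ and $1-\alpha$ on $v$. The \emph{label swap} $(v,u,1-\alpha)$ gives the same distribution, so the type distribution is the most that field data could reveal. Call a representation \emph{proper} if $\alpha\in(0,1)$ and $u$ and $v$ are not proportional. A representation that is not proper generates a Luce rule.

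\section{Field Data with Two Types}\label{sec:two}

I first recover the parameters of LAM from $\rho^{AI}$. I then show that the recovery cannot be done with fewer alternatives or smaller menus.

\subsection{Identification}

Let $p(x)=\rho^{AI}(x,X)$. If IIA held, the probability of $x$ in $S$ would be $p(x)/p(S)$. The observable quantity
\[
D(x,S)=\frac{\rho^{AI}(x,S)}{p(x)/p(S)}-1
\]
is the relative error of this prediction, and IIA holds if and only if $D$ is identically zero.

Take a proper representation, normalized so that $u(X)=v(X)=1$. Then $p=\alpha u+(1-\alpha)v$. For any $\kappa>0$, call $r=\kappa(u-v)/p$ a \emph{disagreement index}, and set
\[
A=\frac{\kappa}{1-\alpha},\qquad B=\frac{\kappa}{\alpha},\qquad Q(\theta)=(A+\theta)(B-\theta).
\]
Let $\bar r(S)=\sum_{x\in S}p(x)r(x)/p(S)$ be the average of $r$ on $S$. Note that $r\neq0$ and $\bar r(X)=0$.

\begin{proposition}[Deviations from IIA]\label{prop:dev}
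A proper representation satisfies
\begin{equation}\label{eq:params}
u=p\Bigl(1+\frac rA\Bigr),\qquad v=p\Bigl(1-\frac rB\Bigr),\qquad \alpha=\frac{A}{A+B},
\end{equation}
and, for all $x\in S\subseteq X$, we have $Q(\bar r(S))>0$ and
\begin{equation}\label{eq:dev}
D(x,S)=-\frac{\bar r(S)\,[\,r(x)-\bar r(S)\,]}{Q(\bar r(S))}.
\end{equation}
Conversely, let $p$ be a strictly positive probability vector, let $r\neq0$ satisfy $\bar r(X)=0$, and suppose $-A<r(x)<B$ for all $x$. Then \eqref{eq:params} defines a proper representation with these $p$, $r$, and $Q$.
\end{proposition}

\begin{proof}
Equation~\eqref{eq:params} follows from $u-p=(1-\alpha)(u-v)$ and $p-v=\alpha(u-v)$. Positivity of $u$ and $v$ is equivalent to $-A<r<B$, so $Q$ is positive at every average of $r$. With $\theta=\bar r(S)$, we have $u(S)=p(S)(1+\theta/A)$ and $v(S)=p(S)(1-\theta/B)$. Hence
\[
D(x,S)=\alpha\,\frac{A+r(x)}{A+\theta}+(1-\alpha)\,\frac{B-r(x)}{B-\theta}-1
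=[r(x)-\theta]\Bigl[\frac{\alpha}{A+\theta}-\frac{1-\alpha}{B-\theta}\Bigr].
\]
Since $\alpha=A/(A+B)$, the last bracket equals $-\theta/Q(\theta)$. For the converse, the functions in \eqref{eq:params} are positive, sum to one, and satisfy $\alpha u+(1-\alpha)v=p$ and $r=\kappa(u-v)/p$ with $\kappa=AB/(A+B)$.
\end{proof}

Equation~\eqref{eq:dev} separates the direction of disagreement, $r$, from the quadratic $Q$, so the two can be recovered one after the other. Suppose $N\geq4$ and $\rho^{AI}$ has a proper representation.

\medskip
\noindent\textbf{Step 1: Recover $r$ up to a multiple.} For each $t\in X$, define two observable functions on $X$. Let $D_t(x)=D(x,X\setminus t)$ for $x\neq t$, with $D_t(t)=0$, and let $g_t(x)=\mathbf 1\{x=t\}-p(t)$. Any three of the functions $g_t$ are linearly independent. Indeed, if a combination $\sum\lambda_tg_t$ of three of them vanishes, evaluating it at a fourth alternative gives $\sum\lambda_tp(t)=0$, and evaluating it at $t$ then gives $\lambda_t=0$.

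Put $\theta_t=\bar r(X\setminus t)=-p(t)r(t)/(1-p(t))$. By \eqref{eq:dev},
\begin{equation}\label{eq:Dt}
D_t=-\frac{\theta_t}{Q(\theta_t)}\Bigl[r-\frac{r(t)}{1-p(t)}\,g_t\Bigr].
\end{equation}
Let $E=\{t:D_t\neq0\}$. By \eqref{eq:Dt}, $t\in E$ if and only if $r(t)\neq0$ and $r$ is not a multiple of $g_t$. If $r$ is a multiple of some $g_t$, then $r$ has no zeros and $E=X\setminus t$, so $|E|\geq3$. Otherwise $E$ is the support of $r$, which has at least two elements because $\bar r(X)=0$. In particular, a proper representation always violates IIA, as also shown by \citet{suleymanov}. Two cases remain.

\medskip
\noindent\textbf{Case 1:} $E=\{t,t'\}$. Then $r$ vanishes outside $E$, and $\bar r(X)=0$ forces $(r(t),r(t'))$ to be a multiple of $(p(t'),-p(t))$.

\medskip
\noindent\textbf{Case 2:} $|E|\geq3$. For each $t\in E$, equation~\eqref{eq:Dt} shows that the observable plane $\spn(D_t,g_t)$ equals $\spn(r,g_t)$. These planes cannot all coincide, since three of the $g_t$ are independent. Their intersection is therefore the line spanned by $r$.

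\medskip
Fix any non-zero point on the recovered line. After swapping labels if necessary, it is a disagreement index for the representation, and we call it $r$.

\medskip
\noindent\textbf{Step 2: Recover $Q$.} Let $H$ be the set of maximizers of $r$, and build a list of menus as follows. Starting from $H$, add the other alternatives one at a time in decreasing order of $r$, until $X$ is reached. Then delete members of $H$ one at a time, until one of them is left. Record the menu after each move. The list has $N-1$ menus, and $r$ is non-constant on each of them. Every move adds an alternative below the current average or deletes one above it, so $\bar r$ strictly decreases along the list.

Only one menu on the list has $\bar r=0$. Since $N-2\geq2$, two of the menus have distinct non-zero averages. In each such menu $S$, choose $x$ with $r(x)\neq\bar r(S)$. Then $D(x,S)\neq0$, and
\begin{equation}\label{eq:Q}
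Q(\bar r(S))=-\frac{\bar r(S)\,[\,r(x)-\bar r(S)\,]}{D(x,S)}.
\end{equation}
The quadratic $Q$ has leading coefficient $-1$, so these two values determine it.

\medskip
\noindent\textbf{Step 3: Recover $u$, $v$, and $\alpha$.} The negative root of $Q$ is $-A$ and the positive root is $B$. Equation~\eqref{eq:params} now gives the parameters.

\begin{theorem}[Exact Field Identification]\label{thm:two}
Let $|X|\geq4$, and let $\rho^{AI}$ have a LAM representation $(u,v,\alpha)$.
\begin{enumerate}
\item If $\rho^{AI}$ violates IIA, then $(u,v,\alpha)$ is unique up to scale and a label swap, and it is given by Steps 1--3.
\item If $\rho^{AI}$ satisfies IIA, then the type distribution is the point mass at $p$.
\item In either case, the type distribution is determined by the menus with at most four alternatives.
\end{enumerate}
In particular, the two-type model is identified.
\end{theorem}

\begin{proof}
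If IIA fails, every representation is proper. Steps 1--3 use only observables and apply to every proper representation, which proves part 1. If IIA holds, Step 1 shows that no representation is proper, which proves part 2.

For part 3, suppose two distinct distributions $\pi,\pi'$ in the two-type model agree on all menus with at most four alternatives. Let $w_1,\dots,w_m$ be the types on which they differ, so $m\leq4$. Fix $x_1\in X$ and scale each type so that $w_j(x_1)=1$. For each $j\geq2$, choose $x_j$ with $w_j(x_j)\neq w_1(x_j)$, and let $W$ be a four-element set containing $x_1,\dots,x_m$. On $W$, type $w_1$ is not proportional to any other $w_j$. Thus $\pi$ and $\pi'$ induce distinct type distributions on $W$ that generate the same choices there. This contradicts parts 1 and 2 applied to $W$.
\end{proof}

The following example is non-generic in both of the ways mentioned in the introduction.

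\begin{example}
Let $X=\{x,y,z,t\}$. Suppose $y,z,t$ are treated symmetrically, and $x$ is chosen with probability $11/24$, $9/28$, and $1/4$ from menus of size two, three, and four that contain it. Then $p$ is uniform and $E=\{y,z,t\}$. The three planes in Step 1 meet in the line spanned by $r=(3,-1,-1,-1)$. The menus $\{x,y\}$ and $\{x,y,z\}$ have averages $1$ and $1/3$, and the deviations for $x$ are $-1/12$ and $-1/28$. Equation~\eqref{eq:Q} gives $Q(1)=24$ and $Q(1/3)=224/9$, so $Q(\theta)=25-\theta^2$. Up to scale and a label swap,
\[
u=(2,1,1,1),\qquad v=(1,3,3,3),\qquad \alpha=1/2.
\]
\end{example}

\subsection{Data Requirements}

Menus of size four cannot be dispensed with, however large $X$ is. The construction below is that of \citet{zhao} in different coordinates. I state it for $k$ types for later use.

\begin{proposition}[Small Menus]\label{prop:small}
For every $X$ and $k\geq2$, there are two distinct distributions with $k$ types each that generate the same choices from all menus with at most $2k-1$ alternatives.
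\end{proposition}

\begin{proof}
Fix $x\in X$. For $j=1,\dots,2k$, let $w_j(x)=j$ and $w_j(y)=1$ for $y\neq x$, and put
\[
c_j=(-1)^j\binom{2k-1}{j-1}\prod_{s=1}^{2k-2}(j+s).
\]
A finite difference of order $2k-1$ annihilates polynomials of lower degree. Hence $\sum_jc_j=0$ and $\sum_jc_j/(j+s)=0$ for $s=1,\dots,2k-2$. On a menu with at most $2k-1$ alternatives, each choice probability of $w_j$ is, as a function of $j$, a linear combination of $1$ and these functions $1/(j+s)$. The normalized positive and negative parts of $(c_j)$ are the required distributions.
\end{proof}

In particular, LAM is not identified when $N=3$. This failure is not confined to special parameters.

\begin{proposition}[Three Alternatives]\label{prop:three}
If $|X|=3$, there is a non-empty open set of parameters $(u,v,\alpha)$ whose choices are also generated by a different distribution with two types.
\end{proposition}

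\begin{proof}
Let $X=\{x,y,t\}$ and consider the data $p=(1/5,3/5,1/5)$,
\[
\rho^{AI}(y,\{y,t\})=\tfrac34+\tfrac1{100},\quad
\rho^{AI}(x,\{x,t\})=\tfrac12+\tfrac1{23},\quad
\rho^{AI}(x,\{x,y\})=\tfrac14-\tfrac1{200}.
\]
Try $r=(s,1,-s-3)$ with $1<s<3$, which has $\bar r(X)=0$. By \eqref{eq:dev}, the three binary menus are matched exactly when
\[
Q\bigl(-\tfrac s4\bigr)=\tfrac{75}{16}s(s+4),\quad
Q\bigl(-\tfrac32\bigr)=\tfrac{69}{8}(2s+3),\quad
Q\bigl(\tfrac{s+3}4\bigr)=\tfrac{75}{8}(s+3)(s-1).
\]
Let $Q_s$ be the quadratic with leading coefficient $-1$ that meets the first and third conditions. Interpolation gives
\[
Q_s(s)=\frac{45s(s-1)(11s+29)}{16(2s+3)},\qquad
Q_s(-s-3)=\frac{15(s+3)(s+4)(27-7s)}{16(2s+3)}.
\]
Both values are positive, so the roots $-A$ and $B$ of $Q_s$ satisfy $-A<r<B$. Interpolation also gives
\[
Q_s\bigl(-\tfrac32\bigr)-\tfrac{69}{8}(2s+3)=\frac{227s^3-168s^2-1305s+1296}{16(2s+3)}.
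\]
The numerator equals $50$, $-170$, and $1998$ at $s=1,2,3$. It therefore has a root in $(1,2)$ and a root in $(2,3)$, and it changes sign at both. By Proposition~\ref{prop:dev}, each root yields a representation of the data. The two type distributions differ because their disagreement indices are not proportional.

Now perturb the data, keeping $r(x)=s$ and $r(y)=1$ and adjusting $r(t)$ so that $\bar r(X)=0$. Near each root, all the quantities above are continuous in $s$ and the data. The sign changes and strict inequalities persist, so all nearby data have two such representations. The parameters that generate data in this neighborhood form a non-empty open set.
\end{proof}

\section{Field Data with Many Types}\label{sec:many}

I now allow $k$ types. The first subsection characterizes observational equivalence when $X$ is large. The second finds the fewest types with which it can occur.

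\subsection{Characterization}

\begin{definition}[Balance]\label{def:balance}
Let $Y$ be a non-empty finite set. A finitely supported signed measure $\mu$ on $\mathbb R_{++}^Y$ is \textbf{balanced} if
\[
\sum_{w:\,w(T)=\tau}\mu(w)\,w(x)=0\qquad\text{for all }x\in T\subseteq Y\text{ and all }\tau>0.
\]
\end{definition}

Summing over $x\in T$ shows that a balanced measure gives zero total mass to each \emph{level set} $\{w:w(T)=\tau\}$ with $T\neq\emptyset$.

Suppose $X$ is partitioned into non-empty sets $Y$ and $Z$. Fix $z_0\in Z$ and scale every type so that $w(z_0)=1$. A \emph{group} consists of all types with a given restriction to $Z$, and its members can be viewed as points of $\mathbb R_{++}^Y$. Say that $\pi$ and $\pi'$ \emph{differ by a switch over $Y$} if $\pi-\pi'$ is balanced on every group.

\begin{proposition}[Observational Equivalence]\label{prop:equiv}
Let $\pi\neq\pi'$ belong to the $k$-type model.
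\begin{enumerate}
\item If $\pi$ and $\pi'$ differ by a switch, then $\rho^\pi=\rho^{\pi'}$.
\item If $|X|>k(2k-1)$ and $\rho^\pi=\rho^{\pi'}$, then $\pi$ and $\pi'$ differ by a switch over some $Y$ with $|X\setminus Y|\geq2$.
\end{enumerate}
\end{proposition}

\begin{proof}
For part 1, fix a group and a menu $S$, and let $T=S\cap Y$. If $T=\emptyset$, all types in the group choose alike, and the group has zero mass under $\pi-\pi'$. Otherwise, the denominator $w(S)$ is constant on each level set of $w(T)$ within the group. The numerators $w(x)$ cancel on that level set, by balance if $x\in T$ and by zero mass if $x\in Z$.

For part 2, let $w_1,\dots,w_m$ be the types on which $\pi$ and $\pi'$ differ, and let $c_j=\pi(w_j)-\pi'(w_j)\neq0$. Then $m\leq2k$. Associate with each alternative the vector $a_x=(w_1(x),\dots,w_m(x))\in\mathbb R^m$. Write $a_S=\sum_{x\in S}a_x$ and $V_S=\spn\{a_x:x\in S\}$. The equality $\rho^\pi=\rho^{\pi'}$ says that
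\begin{equation}\label{eq:rel}
\sum_{j=1}^m\frac{c_j\eta_j}{w_j(S)}=0\qquad\text{for every menu $S$ and every }\eta\in V_S.
\end{equation}
In particular, $\dim V_X\leq m-1$.

\medskip
\noindent\textbf{Step 1: Choose $Z$.} I claim there is a non-empty $Z\subseteq X$ such that, with $d=\dim V_Z$,
\begin{equation}\label{eq:rich}
\text{each proper subspace of $V_Z$ omits $a_z$ for more than $m-d$ elements }z\in Z.
\end{equation}
Start with $Z=X$. If \eqref{eq:rich} fails for some subspace, delete the at most $m-d$ omitted alternatives. This lowers $d$. Repeating the operation deletes at most
\[
\sum_{d=1}^{m-1}(m-d)=\frac{m(m-1)}2\leq k(2k-1)<|X|
\]
alternatives in all, so the process stops at a non-empty set. Applying \eqref{eq:rich} to the zero subspace gives $|Z|\geq2$. Let $Y=X\setminus Z$, fix $z_0\in Z$, and rescale so that $w_j(z_0)=1$ for all $j$. Rescaling does not affect \eqref{eq:rich}.

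\medskip
\noindent\textbf{Step 2: Extend \eqref{eq:rel} to all of $V_Z$.} Fix $T\subseteq Y$, possibly empty. I show that for every $\eta\in V_{Z\cup T}$,
\begin{equation}\label{eq:ident}
\sum_{j=1}^m\frac{c_j\eta_j}{w_j(T)+\xi_j}=0\qquad\text{as a rational function of }\xi\in V_Z.
\end{equation}
The space $V_{Z\cup T}$ has dimension at least $d$, so each vector in its reduced echelon basis has at most $m-d+1$ non-zero coordinates. By linearity, it suffices to treat such an $\eta$. Clearing the denominators of the non-zero terms in \eqref{eq:ident} gives a polynomial $P$ on $V_Z$ of degree at most $m-d$. If $C\subseteq Z$ and $|Z\setminus C|\leq m-d$, then $V_C=V_Z$ by \eqref{eq:rich}. Hence $\eta\in V_{C\cup T}$, and \eqref{eq:rel} for the menu $C\cup T$ gives $P(a_C)=0$.

Suppose $P$ is not identically zero, and let $e\leq m-d$ be its degree.\footnote{The finite-difference argument that follows is of a kind familiar from the Combinatorial Nullstellensatz \citep{alon} and from zonotopal algebra \citep{holtz}.} For a non-zero homogeneous polynomial of positive degree, the directions in which its derivative vanishes identically form a proper subspace. By \eqref{eq:rich}, more than $e$ elements $z\in Z$ have $a_z$ outside that subspace. Starting from the leading form of $P$, we can therefore choose distinct $z_1,\dots,z_e\in Z$, one after another, so that the derivative of $P$ in the directions $a_{z_1},\dots,a_{z_e}$ is a non-zero constant. This constant equals the $e$-fold finite difference of $P$ in the same directions, based at $a_{Z\setminus\{z_1,\dots,z_e\}}$. That difference is a signed sum of values $P(a_C)$ with $|Z\setminus C|\leq e$, all of which are zero. This contradiction proves \eqref{eq:ident}.

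\medskip
\noindent\textbf{Step 3: Separate the poles.} Each denominator in \eqref{eq:ident} is an affine function on $V_Z$ with slope one in the direction $a_{z_0}$. Two denominators are thus proportional only if they are equal. They are equal exactly when the two types lie in the same group and have the same value of $w(T)$. Reciprocals of pairwise non-proportional, non-constant affine functions are linearly independent, as one sees by clearing denominators and evaluating at a point on exactly one of the zero sets. Hence $\sum c_j\eta_j=0$ on each level set of $w(T)$ within each group.

Taking $T=\emptyset$ and $\eta=a_{z_0}$ shows that no $w_j$ is alone in its group, so $Y\neq\emptyset$. Taking $\eta=a_x$ for $x\in T$ gives balance.
\end{proof}

\subsection{Identification}

By Proposition~\ref{prop:equiv}, identification on a large set of alternatives depends on how small a non-zero balanced measure can be. Here is one with ten points.

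\begin{example}\label{ex:ten}
Let $Y=\{x,y\}$, and let $\mu$ be given by the following table.
\begin{center}
\begin{tabular}{c|rrrr}
\toprule
 & $w(x)=1$ & $2$ & $3$ & $4$\\
\midrule
$w(y)=1$ & $0$ & $0$ & $1$ & $-1$\\
$w(y)=2$ & $0$ & $-2$ & $1$ & $1$\\
$w(y)=3$ & $1$ & $1$ & $-2$ & $0$\\
$w(y)=4$ & $-1$ & $1$ & $0$ & $0$\\
\bottomrule
\end{tabular}
\end{center}
The entries are the coefficients of $\xi\zeta(1-\xi)(1-\zeta)(\xi-\zeta)^2$. Every row and column sums to zero. On the diagonals $w(x)+w(y)=4,5,6$, the masses are $(1,-2,1)$, $(-1,1,1,-1)$, and $(1,-2,1)$, each with zero sum and zero first moment. So $\mu$ is balanced.

Give all ten types the same utilities outside $\{x,y\}$. By Proposition~\ref{prop:equiv}, the uniform distribution on the six types
\[
(w(x),w(y))=(1,3),\ (3,1),\ (2,3),\ (3,2),\ (2,4),\ (4,2)
\]
generates the same choices from every menu as the distribution with weight $1/3$ on each of $(2,2)$ and $(3,3)$ and weight $1/6$ on each of $(1,4)$ and $(4,1)$.
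\end{example}

The next proposition shows that six cannot be lowered.

\begin{proposition}[Size of a Switch]\label{prop:six}
A non-zero balanced measure has at least six points of positive mass or at least six points of negative mass.
\end{proposition}

\begin{proof}
Suppose $\mu\neq0$ is balanced and has at most five points of each sign. Any marginal of $\mu$ on a non-empty set of coordinates is balanced and has no more points of either sign. Passing to a minimal set of coordinates with a non-zero marginal, we may assume that all proper marginals vanish. One-dimensional marginals of a balanced measure are zero, so $|Y|\geq2$. Every line parallel to a coordinate axis has zero mass. If it meets the support, it does so in at least two points.

\medskip
\noindent\textbf{Case 1:} $|Y|\geq3$. Fix $y\in Y$. A slice $\{w:w(y)=\tau\}$ that meets the support contains at least four support points: two on a line in a second coordinate direction, and a further one for each of these in a third direction. There are at most ten support points, so each coordinate takes exactly two values on the support. Changing one coordinate of a support point to its other value must then give another support point. Hence the support contains the point at which every coordinate takes its larger value. That point is alone in its level set of $w(Y)$, contradicting balance.

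\medskip
\noindent\textbf{Case 2:} $|Y|=2$. Write points as $(a,b)$, and let $\tau_1<\dots<\tau_h$ be the values of $a+b$ on the support. Define the non-zero entire functions
\[
f_i(s)=\sum_{a+b=\tau_i}\mu(a,b)\,e^{as},\qquad s\in\mathbb C.
\]
Balance gives $f_i(0)=f_i'(0)=0$. So each $f_i$ has at least three terms, and $h\leq3$. With $E_i=e^{-\tau_is}$, the vanishing of the two marginals gives
\[
\sum_if_i=0\qquad\text{and}\qquad\sum_iE_if_i=0.
\]
If $h\leq2$, these equations force $f_1=0$. Thus $h=3$, at least two of the $f_i$ have exactly three terms, and
\begin{equation}\label{eq:ratio}
\frac{f_1}{E_2-E_3}=\frac{f_2}{E_3-E_1}=\frac{f_3}{E_1-E_2}.
\end{equation}
The denominator under $f_i$ has simple zeros, located exactly at the integer multiples of $2\pi\sqrt{-1}/\lambda_i$, where $\lambda_1=\tau_3-\tau_2$, $\lambda_2=\tau_3-\tau_1$, and $\lambda_3=\tau_2-\tau_1$.

A three-term function with $f(0)=f'(0)=0$ is a non-zero multiple of
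\begin{equation}\label{eq:tri}
\beta e^{a_1s}-e^{a_2s}+(1-\beta)e^{a_3s},\qquad a_1<a_2=\beta a_1+(1-\beta)a_3<a_3.
\end{equation}
Here $0<\beta<1$, and the zero at the origin has order exactly two. Suppose $f(s_0)=0$ with $s_0$ purely imaginary. Then one point of the unit circle is a strict convex combination of two points of that circle, so $e^{a_1s_0}=e^{a_2s_0}=e^{a_3s_0}$. It follows that $f(s+s_0)=e^{a_2s_0}f(s)$, and the zero at $s_0$ also has order two. Thus $f$ has even order at every point of the imaginary axis.

Let $f_i$ and $f_j$ be two of the functions with three terms. Comparing orders in \eqref{eq:ratio} modulo two shows that their denominators have the same zeros, so $\lambda_i=\lambda_j$. Since $\lambda_2=\lambda_1+\lambda_3$, we must have $\{i,j\}=\{1,3\}$. Writing $\lambda$ for the common value, \eqref{eq:ratio} becomes
\[
f_3=e^{\lambda s}f_1,\qquad f_2=-(1+e^{\lambda s})f_1.
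\]
Multiply $\mu$ by a non-zero constant so that $f_1$ equals \eqref{eq:tri}. Then $f_1$ and $f_3$ have two positive coefficients each. Every coefficient of $f_1$ is less than one, and its coefficient at the exponent $a_2$ is $-1$. So $f_2$ has positive coefficients at both $a_2$ and $a_2+\lambda$. This gives six points of the same sign, a contradiction.
\end{proof}

\begin{theorem}[Identification with Many Types]\label{thm:many}
Let $k\geq2$.
\begin{enumerate}
\item If $k\leq5$, the $k$-type model is identified whenever $|X|>k(2k-1)$.
\item If $k\geq6$, the $k$-type model is not identified for any $X$.
\item Let $k$ be arbitrary, $|X|>k(2k-1)$, and $\pi$ a member of the $k$-type model. Suppose any two types $w,w'$ in its support satisfy $w(x)/w(y)\neq w'(x)/w'(y)$ for all $x\neq y$. Then no other member of the model generates $\rho^\pi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part 2 is Example~\ref{ex:ten}. For parts 1 and 3, suppose $\pi\neq\pi'$ generate the same choices. By Proposition~\ref{prop:equiv}, $\mu=\pi-\pi'$ is non-zero and balanced on some group, with $|Z|\geq2$. Its positive points are types of $\pi$ and its negative points are types of $\pi'$. Proposition~\ref{prop:six} then gives $k\geq6$, which proves part 1.

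For part 3, note that each level set of a single coordinate has zero mass within the group. Every such level set that meets the support therefore contains a positive point. If the group had only one positive point, all its support points would agree with that point in every coordinate, and the group would have non-zero mass. So $\pi$ has two types in the group. They agree on $Z$, contrary to the hypothesis.
\end{proof}

The condition in part 3 holds generically, so generic identification on large sets survives for every $k$. It is only with six or more types that genericity becomes indispensable.

\section{Ranking Data}\label{sec:rank}

Suppose now that the AI is asked to rank the alternatives. It draws a type $w$ from $\pi$ and fills the ranking from the top by repeated Luce choices \citep{plackett}. Type $w$ reports $(x_1,\dots,x_N)$ with probability
\[
R_w(x_1,\dots,x_N)=\prod_{i=1}^N\frac{w(x_i)}{w(\{x_i,\dots,x_N\})},
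\]
and the analyst observes $\sum_w\pi(w)R_w$.

Equivalently, the alternatives are ordered by independent exponential arrival times with rates $w(x)$. This description has two standard consequences. Let $w^{-x}$ be the restriction of $w$ to $X\setminus x$, and let $\sigma$ be a ranking of $X\setminus x$. The probability that $X\setminus x$ is ordered as $\sigma$ is $R_{w^{-x}}(\sigma)$. The probability that, in addition, $x$ comes first is $R_{w^{-x}}(\sigma)\,w(x)/w(X)$.

\begin{proposition}[Linear Independence]\label{prop:indep}
If $w_1,\dots,w_m$ are distinct types on a set of $N\geq2$ alternatives and $m\leq N$, then $R_{w_1},\dots,R_{w_m}$ are linearly independent.
\end{proposition}

\begin{proof}
The proof is by induction on $N$. For $N=2$, two distinct probability vectors are independent. Let $N\geq3$, and suppose $\sum_jc_jR_{w_j}=0$. Discarding zero terms, assume all $c_j\neq0$, so that $m\geq2$. Normalize $w_j(X)=1$.

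Call $x$ \emph{contested} if $w_j(x)$ is not the same for all $j$. Some alternative $x$ is contested, since the types are distinct. For such an $x$, choose $i$ with $w_i(x)\neq w_1(x)$. The two facts above give
\[
\sum_jc_jR_{w_j^{-x}}=0\qquad\text{and}\qquad\sum_jc_jw_j(x)R_{w_j^{-x}}=0,
\]
and therefore
\[
\sum_{j\neq i}c_j\,[\,w_j(x)-w_i(x)\,]\,R_{w_j^{-x}}=0.
\]
This relation has at most $N-1$ terms and concerns $N-1$ alternatives. The coefficient of the term $j=1$ is non-zero. By the induction hypothesis, there must be an index $j(x)\neq1$ such that $w_{j(x)}$ is proportional to $w_1$ on $X\setminus x$.

The factor of proportionality is not one, since the two types are distinct and both sum to one. So every $y\neq x$ is contested as well, and $j(y)$ is defined for all $y\in X$. If $j(y)=j(z)$ with $y\neq z$, this type is proportional to $w_1$ on both $X\setminus y$ and $X\setminus z$. These sets overlap because $N\geq3$, so the type equals $w_1$, which is impossible. The indices $j(y)$ are thus distinct from one another and from $1$. Hence $m\geq N+1$, a contradiction.
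\end{proof}

\begin{theorem}[Ranking Identification]\label{thm:rank}
For every $k\geq2$, the $k$-type model is identified from the distribution of rankings if and only if $|X|\geq2k$.
\end{theorem}

\begin{proof}
The difference of two members of the model involves at most $2k$ types, so sufficiency follows from Proposition~\ref{prop:indep}. Necessity is due to \citet[Theorem 1]{zhao}, and it can be read from the proof of Proposition~\ref{prop:small}. For the types $w_j$ used there, the probability of any given ranking is a rational function of $j$ that is bounded at infinity and has only simple poles, located among $-1,\dots,-(N-1)$. If $N\leq2k-1$, it is a linear combination of $1$ and the functions $1/(j+s)$ with $1\leq s\leq2k-2$. The two distributions constructed there then generate the same rankings.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Field identification in the Luce Alignment Model needs no genericity assumption. With four alternatives, any departure from IIA reveals the two utilities behind an AI's choices and the weight on each, leaving only their labels unknown. With three alternatives, this fails on an open set of parameters. Identification for all parameters extends to five types when there are enough alternatives, and it ends at six. An analyst who must allow for more types can restore it by eliciting rankings, for which $2k$ alternatives are necessary and sufficient.

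One question is left open. For $k=3,4,5$, choice data do not identify the model when $|X|<2k$ and do identify it when $|X|>k(2k-1)$. I have not settled the finitely many sizes in between. I conjecture that $2k$ alternatives suffice in these cases, as they do for two types.

\begin{thebibliography}{99}

\bibitem[Alon(1999)]{alon}
N.~Alon. Combinatorial Nullstellensatz. \emph{Combinatorics, Probability and Computing}, 8:7--29, 1999.

\bibitem[Alpers and Larman(2015)]{alpers}
A.~Alpers and D.~G. Larman. The smallest sets of points not determined by their X-rays. \emph{Bulletin of the London Mathematical Society}, 47:171--176, 2015.

\bibitem[Chierichetti et~al.(2018)]{ckt}
F.~Chierichetti, R.~Kumar, and A.~Tomkins. Learning a mixture of two multinomial logits. In \emph{Proceedings of the 35th International Conference on Machine Learning}, pages 961--969, 2018.

\bibitem[Fox et~al.(2012)]{fox}
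J.~T. Fox, K.~Kim, S.~P. Ryan, and P.~Bajari. The random coefficients logit model is identified. \emph{Journal of Econometrics}, 166:204--212, 2012.

\bibitem[Hajdu and Tijdeman(2001)]{hajdu}
L.~Hajdu and R.~Tijdeman. Algebraic aspects of discrete tomography. \emph{Journal f\"ur die reine und angewandte Mathematik}, 534:119--128, 2001.

\bibitem[Holtz and Ron(2011)]{holtz}
O.~Holtz and A.~Ron. Zonotopal algebra. \emph{Advances in Mathematics}, 227:847--894, 2011.

\bibitem[Li et~al.(2026)]{li}
D.~Li, Z.~Zhang, L.~Wang, and H.~R. Zhang. MoPLEx: Estimating Plackett-Luce mixture models for multi-objective alignment. arXiv:2608.25200, 2026.

\bibitem[Luce(1959)]{luce}
R.~D. Luce. \emph{Individual Choice Behavior: A Theoretical Analysis}. Wiley, 1959.

\bibitem[McFadden and Train(2000)]{mcfadden}
D.~McFadden and K.~Train. Mixed MNL models for discrete response. \emph{Journal of Applied Econometrics}, 15:447--470, 2000.

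\bibitem[Plackett(1975)]{plackett}
R.~L. Plackett. The analysis of permutations. \emph{Applied Statistics}, 24:193--202, 1975.

\bibitem[Suleymanov(2026)]{suleymanov}
E.~Suleymanov. A revealed preference framework for AI alignment. arXiv preprint, March 2026.

\bibitem[Tang(2020)]{tang}
W.~Tang. Learning an arbitrary mixture of two multinomial logits. arXiv:2007.00204, 2020.

\bibitem[Zhang et~al.(2022)]{zhang}
X.~Zhang, X.~Zhang, P.-L. Loh, and Y.~Liang. On the identifiability of mixtures of ranking models. arXiv:2201.13132, 2022.

\bibitem[Zhao et~al.(2016)]{zhao}
Z.~Zhao, P.~Piech, and L.~Xia. Learning mixtures of Plackett-Luce models. In \emph{Proceedings of the 33rd International Conference on Machine Learning}, pages 2906--2914, 2016.

\end{thebibliography}

\end{document}
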